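# Simulation up to conjunction: a short proof of the correspondence between CLLT and action-based CTL

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhu, Zhang and Zhang introduced the process calculus CLLT, which freely mixes process operators with conjunction, disjunction, *always* and *unless*. They proved that its temporal operators have their logical meaning, that these operators can be defined by recursion, and that a fragment of CLLT is related to a fragment of action-based CTL by a Galois connection. We give a short proof of all these results directly from the operational rules. The key is a coinduction principle with which one can prove a refinement without first proving that the specification is consistent.

## 1. Previous work and what is new

In a Logic LTS, conjunction can create inconsistencies, and these propagate backwards along transitions. A simulation may pass only through consistent states. Showing that the states it needs are consistent is the main difficulty in the proofs for CLLT.

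**Previous results.** Lüttgen and Vogler developed ready simulation for Logic LTS [2]. They constructed *always* and *unless* on transition systems and proved that satisfying a safety formula is the same as refining its translation [3].

Zhu, Zhang and Zhang [1], building on [4], proved the theorem of Section 2 for the term calculus CLLT. They use five separate arguments about proof trees of inconsistency for conjunction and the temporal operators (Lemmas 3.10, 4.6, 4.10, 5.4 and 5.6). Recursion takes four more (Lemmas 7.1–7.4), the last of which is a simultaneous induction on four assertions.

The same authors later gave another encoding of the logic, in a calculus with general recursion [6]. It uses their theorem that strongly guarded recursion yields greatest solutions [6, 7]. That theorem covers more equations than we need, and we do not reprove it. Its proof rests on the precongruence theorem and context-decomposition lemmas of [5], and on a further case analysis of proof trees.

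**What is new.** The theorem is that of [1]. Our contribution is the proof, and specifically Lemma 2: for a suitable class of terms, matching transitions *up to conjunction* already implies consistency. This has three effects.

- There is just one induction on derivations of inconsistency, with four short cases.
- Conjunction, *always*, *unless* and recursion are all instances of the same lemma. *Always* and *unless* share one argument, and the recursion theorem takes one paragraph.
- Each logical operator becomes an operation on sets of states. The fixed-point theorems, characteristic processes, characteristic formulae and Galois connection are then read off from one list of equations.

Our witnesses adapt those that Lüttgen and Vogler use for conjunction [2], and they play the role of the "F-holes" of [1]. Coinduction up to context is a standard idea; see [8]. No result from these papers is assumed below.

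## 2. Definitions and statement

### The calculus

Let $a,b$ range over a set $Act$ of visible actions, and $\alpha$ over $Act\cup\{\tau\}$. We write $+$ for external choice. The terms of CLLT are

$$p,q,r::=0\mid\bot\mid true\mid\alpha.p\mid p+q\mid p\parallel_A q\mid p\vee q\mid p\wedge q\mid\sharp p\mid r\triangle p\mid p\varpi q\mid r\odot(p\varpi q),$$

where $A\subseteq Act$. Here $\sharp$ is *always* and $\varpi$ is *unless*. The auxiliary contexts $K(\cdot)=(\cdot)\triangle p$ and $K(\cdot)=(\cdot)\odot(p\varpi q)$ are called **frames**.

The **active operands** of $p+q$, $p\parallel_Aq$ and $p\wedge q$ are $p$ and $q$. The active operand of $\sharp r$ and of $K(r)$ is $r$. Other terms have none. For finite $A$ put $E_A=\sum_{a\in A}a.true$, with $E_\emptyset=0$. The order and bracketing of finite sums, conjunctions and disjunctions may be fixed arbitrarily.

The $\tau$-transitions are as follows.

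- $\tau.p$ moves to $p$, and $true$ moves to each $E_A$.
- $p\vee q$ moves to $p$ and to $q$.
- $p\varpi q$ moves to $q$ and to $p\odot(p\varpi q)$.
- An active operand may make a $\tau$-transition in place. The one variation is that $p\xrightarrow{\tau}p'$ takes $\sharp p$ to $p'\triangle p$ rather than to $\sharp p'$.

A term is **stable** if it has no $\tau$-transition. The visible transitions are $a.p\xrightarrow{a}p$ and, whenever $r\xrightarrow{a}r'$, the following.

| Term | $a$-derivative | Condition |
|---|---|---|
| $r+q$, $\ q+r$ | $r'$ | $q$ stable |
| $r\parallel_Aq$, $\ q\parallel_Ar$ | $r'\parallel_Aq$, $\ q\parallel_Ar'$ respectively | $q$ stable, $a\notin A$ |
| $r\parallel_Aq$ | $r'\parallel_Aq'$ | $q\xrightarrow{a}q'$, $a\in A$ |
| $r\wedge q$ | $r'\wedge q'$ | $q\xrightarrow{a}q'$ |
| $\sharp r$ | $(r'\wedge r)\triangle r$ | |
| $r\triangle p$ | $(r'\wedge p)\triangle p$ | |
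| $r\odot(p\varpi q)$ | both $r'\wedge q$ and $(r'\wedge p)\odot(p\varpi q)$ | |

Let $I(t)$ be the set of labels of transitions from $t$. The set $F$ of **inconsistent** terms is the least set closed under these rules.

- **(F1)** $\bot\in F$.
- **(F2)** $t\in F$ if an active operand of $t$ is in $F$.
- **(F3)** $p\wedge q\in F$ if it is stable and $I(p)\ne I(q)$.
- **(F4)** $t\in F$ if, for some $\alpha\in I(t)$, all $\alpha$-derivatives of $t$ are in $F$. This rule is not applied to $true$, sums or parallel compositions.

When $Act$ is finite (and nonempty, as the definitions in [1] require), put

$$M_{A,a}(t)=\begin{cases}E_{A\setminus\{a\}}+a.t&a\in A,\\ E_A&a\notin A,\end{cases}\qquad \lceil a\rceil t=\bigvee_{A\subseteq Act}M_{A,a}(t),$$

$$\eta_{p,q}(t)=q\vee\Big(p\wedge\bigwedge_{a\in Act}\lceil a\rceil t\Big).$$

The calculus $\mathrm{CLLT}_\eta$ adds recursive constants $c_{p,q}$, written $\overline{p\varpi q}$ in [1]. The constant $c_{p,q}$ has the two $\tau$-transitions of $\eta_{p,q}(c_{p,q})$ and is subject to (F4). We count $p$ and $q$ as its subterms. Everything below applies to both calculi.

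These are the rules of [1], regrouped. In its numbering, (F1) is $Rp_1$; (F2) is $Rp_4$–$Rp_9$ and $Rp_{13}$–$Rp_{15}$; (F3) is $Rp_{10}$ and $Rp_{11}$; and (F4) is $Rp_2,Rp_3,Rp_{12},Rp_{16}$. For $c_{p,q}$, (F4) combines $Rp_\eta$ with $Rp_3$, the only rule for disjunctions. Transitions are determined by structural recursion and $F$ occurs only positively, so we have described the unique stable model used in [1].

### Refinement

A **state** is a stable consistent term, and $S$ is the set of states. Let ${\downarrow}t$ be the set of states reachable from $t$ by a $\tau$-path all of whose terms are consistent. For a state $s$, write $s\overset a\Rightarrow s'$ if $s\xrightarrow{a}t$ and $s'\in{\downarrow}t$ for some $t$. We call this a **step**, and $s'$ a **successor** of $s$. A **run** $s_0,\dots,s_n$, with $n\ge0$, is a sequence of states joined by steps.

A **simulation** is a relation $R\subseteq S\times S$ such that, whenever $s\,R\,u$:

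- $I(s)=I(u)$;
- each step $s\overset a\Rightarrow s'$ is answered by a step $u\overset a\Rightarrow u'$ with $s'\,R\,u'$.

The largest simulation $\le$ is a preorder. Write $p\sqsubseteq q$ if each $s\in{\downarrow}p$ satisfies $s\le u$ for some $u\in{\downarrow}q$. Write $p\simeq q$ if $p\sqsubseteq q\sqsubseteq p$.

These are the relations $\sqsubseteq_{RS}$ and $=_{RS}$ of [1]. The stable ready simulations there may also contain pairs of stable terms with inconsistent left side, but such pairs impose no conditions. On stable terms, stable ready similarity coincides with $\sqsubseteq$.

### The logic and the translations

For $X,P,Q\subseteq S$ define

$$N_aX=\{s\in S: s\overset a\Rightarrow s'\text{ implies }s'\in X\},\qquad NX=\bigcap_{a}N_aX,$$

$$W(P,Q)=\{s_0\in S:\text{every run }s_0,\dots,s_n\text{ has }s_n\in P\text{ or some }s_i\in Q\}.$$

For finite $Act$, the following table defines the formulae $\varphi$, their truth sets $\Vert\varphi\Vert\subseteq S$, and their translations $\widehat\varphi$ into terms.

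| $\varphi$ | $\Vert\varphi\Vert$ | $\widehat\varphi$ |
|---|---|---|
| $tt$ | $S$ | $true$ |
| $ff$ | $\emptyset$ | $\bot$ |
| $en(a)$ | $\{s:a\in I(s)\}$ | $\bigvee_{A\ni a}E_A$ |
| $dis(a)$ | $\{s:a\notin I(s)\}$ | $\bigvee_{A\not\ni a}E_A$ |
| $\psi\vee\chi$ | $\Vert\psi\Vert\cup\Vert\chi\Vert$ | $\widehat\psi\vee\widehat\chi$ |
| $\psi\wedge\chi$ | $\Vert\psi\Vert\cap\Vert\chi\Vert$ | $\widehat\psi\wedge\widehat\chi$ |
| $[a]\psi$ | $N_a\Vert\psi\Vert$ | $\lceil a\rceil\widehat\psi$ |
| $\Box\psi$ | $W(\Vert\psi\Vert,\emptyset)$ | $\sharp\widehat\psi$ |
| $\psi\,\mathsf W\,\chi$ | $W(\Vert\psi\Vert,\Vert\chi\Vert)$ | $\widehat\psi\,\varpi\,\widehat\chi$ |

Write $p\models\varphi$ if ${\downarrow}p\subseteq\Vert\varphi\Vert$. Since ${\downarrow}s=\{s\}$ for a state $s$, this is Definition 8.1 of [1]. Its clause for $ff$ reads "$p\in F$", which is equivalent by Lemma 1 below. Write $\varphi\models\psi$ if every term satisfying $\varphi$ satisfies $\psi$. Equivalently, $\Vert\varphi\Vert\subseteq\Vert\psi\Vert$.

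Put $\rho_A=\bigwedge_{a\in A}en(a)\wedge\bigwedge_{a\notin A}dis(a)$. The fragment $T^-$ and its translation $p\mapsto p^*$ are generated by the clauses

$$\bot^*=ff,\qquad true^*=tt,\qquad E_A^*=\rho_A\quad(\text{including }0=E_\emptyset),$$

$$(a.p)^*=\rho_{\{a\}}\wedge[a]p^*,\qquad (E_{A\setminus\{a\}}+a.p)^*=\rho_{A\cup\{a\}}\wedge[a]p^*,$$

$$(p\vee q)^*=p^*\vee q^*,\quad(p\wedge q)^*=p^*\wedge q^*,\quad(\sharp p)^*=\Box p^*,\quad(p\varpi q)^*=p^*\,\mathsf W\,q^*.$$

If a term has several parses, any may be used. Every $\widehat\varphi$ lies in $T^-$.

### The theorem

**Theorem** ([1]).

**(A) Temporal operators.** Let $Act$ be arbitrary.

- $r\sqsubseteq p\varpi q$ if and only if every run $s_0,\dots,s_n$ with $s_0\in{\downarrow}r$ has $s_n\sqsubseteq p$ or some $s_i\sqsubseteq q$.
- $r\sqsubseteq\sharp p$ if and only if every such run has $s_n\sqsubseteq p$. In particular, $\sharp p\simeq p\varpi\bot$.
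- $\sqsubseteq$ is a precongruence for all operators.

**(B) Fixed points and recursion.** Let $Act$ be finite. Modulo $\simeq$, the term $p\varpi q$ is the greatest fixed point and the greatest post-fixed point of $\eta_{p,q}$. It is also the greatest lower bound of the decreasing sequence $\eta_{p,q}^k(true)$. In $\mathrm{CLLT}_\eta$ we have $c_{p,q}\simeq p\varpi q$.

**(C) Expressiveness and Galois connection.** Let $Act$ be finite. For all terms $r$, all $p\in T^-$ and all formulae $\varphi$,

$$r\models\varphi\iff r\sqsubseteq\widehat\varphi,\qquad\qquad r\sqsubseteq p\iff r\models p^*,$$

$$p^*\models\varphi\iff p\sqsubseteq\widehat\varphi\iff p\models\varphi.$$

Part (A) covers Theorems 4.1, 4.2, 5.1 and 5.2 of [1]. Part (B) covers Theorems 6.2, 6.3 and 7.1, and part (C) covers Theorems 8.1–8.3. Theorem 6.1 is contained in Proposition 5(d) below.

One misprint should be noted. Notation 4.1(3) of [1] omits runs with no step. They must be included, since otherwise the pair $0$, $\sharp(a.0)$ contradicts Theorem 4.1(2) there.

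## 3. The coinduction principle

Let $D(t)$ be the set of all stable terms reachable from $t$ by $\tau$-transitions, **ignoring consistency**. For stable $u$ put $D_a(u)=\bigcup_{u\xrightarrow{a}t}D(t)$. We use three elementary facts about transitions.

**(T1)** *A term with a visible transition is stable.* This follows by structural induction: in each row of the transition table, all active operands are stable.

**(T2)** *There is no infinite $\tau$-path.* Use structural induction. A $\tau$-path from a term with active operands interleaves $\tau$-paths from those operands. Any other term can move only to a subterm, to a stable term, to $p\odot(p\varpi q)$, or to a conjunction of $p$ with finite disjunctions of stable terms. In the last two cases $p$ is a subterm, and the interleaving remark applies again.

**(T3)** *For $\circ\in\{+,\parallel_A,\wedge\}$ and every frame $K$,*

$$D(p\circ q)=\{u\circ v:u\in D(p),\ v\in D(q)\},\qquad D(K(r))=\{K(v):v\in D(r)\}.$$

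This is immediate from the rules, as is $D(\sharp p)=D(p\triangle p)$ for unstable $p$. Consequently, *if $p$ is an active operand of $t$, then every member of $D(t)$ has an active operand in $D(p)$.*

Call a set $H$ of stable terms a **witness** if every $u\in H$ satisfies the following.

- **(H1)** $u\neq\bot$.
- **(H2)** The active operands of $u$ are in $H$.
- **(H3)** If $u=v\wedge w$, then $I(v)=I(w)$.
- **(H4)** $D_a(u)$ meets $H$ for every $a\in I(u)$.

**Lemma 1.** *$S$ is the largest witness. For every term $t$ we have ${\downarrow}t=D(t)\cap S$, and this set is nonempty exactly when $t\notin F$.*

*Proof.* Let $H$ be a witness. We show by induction on the rules for $F$ that

$$t\in F\ \Longrightarrow\ D(t)\cap H=\emptyset.\tag{1}$$

For (F1) and (F3), $D(t)=\{t\}$, and (H1) or (H3) excludes $t$ from $H$. For (F2), use the induction hypothesis, (T3) and (H2). For (F4) with $\alpha=\tau$, the set $D(t)$ is the union of the sets $D(t')$ over the $\tau$-derivatives $t'$, and each of these misses $H$. For (F4) with $\alpha=a$, the term $t$ is stable by (T1) and $D_a(t)$ misses $H$, so (H4) excludes $t$. This proves (1). In particular $H\subseteq S$.

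Next we show by structural induction that a consistent $t$ has a consistent $\alpha$-derivative for each $\alpha\in I(t)$. Where (F4) applies, this is its contrapositive. The term $true$ has the derivative $0$, to which no rule for $F$ applies. A sum or parallel composition is consistent exactly when both operands are, because only (F2) applies to it. An $\alpha$-transition of such a term comes from $\alpha$-transitions of one or both operands. By induction we may choose these with consistent targets, and the resulting derivative is then consistent.

With (T2), this gives ${\downarrow}t\ne\emptyset$ for every consistent $t$. It also shows that $S$ satisfies (H4). By (F1)–(F3), $S$ satisfies (H1)–(H3), so it is a witness. Finally, (1) with $H=S$ shows that every term on a $\tau$-path ending in a state is consistent. The remaining assertions follow. ∎

Along the way we have shown that the calculus is a $\tau$-pure Logic LTS, which is Theorem 3.2 of [1].

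For a relation $R$ from states to stable terms, and any term $t$, put

$$R[t]=\{s\in S: s\,R\,u\text{ for some }u\in D(t)\},\qquad [\![t]\!]={\le}[t].$$

By Lemma 1, $[\![t]\!]=\{s\in S:s\sqsubseteq t\}$, which is the downward closure of ${\downarrow}t$. Therefore

$$p\sqsubseteq q\iff{\downarrow}p\subseteq[\![q]\!]\iff[\![p]\!]\subseteq[\![q]\!].\tag{2}$$

Directly from the definition,

$$R[t]=\bigcup_{t\xrightarrow{\tau}t'}R[t']\qquad\text{if }t\text{ is unstable}.\tag{3}$$

Say that a pair $(s,u)$ **matches in $R$** if $I(s)=I(u)$ and, for each step $s\overset a\Rightarrow s'$, there is a transition $u\xrightarrow{a}t$ with $s'\in R[t]$. This asks nothing about the consistency of $u$ or $t$. By Lemma 1, a relation $R\subseteq S\times S$ is a simulation exactly when all its pairs match in $R$.

Let $\overline R$ be the least relation that contains $R$ and $\le$, and contains $(s,u\wedge v)$ whenever it contains $(s,u)$ and $(s,v)$. By (T3),

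$$[\![t]\!]\cup R[t]\subseteq\overline R[t],\qquad \overline R[t]\cap\overline R[t']\subseteq\overline R[t\wedge t'].\tag{4}$$

A **menu** is a term built with $+$ from copies of $0$ and prefixes $a.t_a$ whose actions $a$ are visible and pairwise distinct. Its **submenus** are the menu itself and the terms obtained by repeatedly taking active operands. The terms $E_A$ and $M_{A,a}(t)$ are menus.

**Lemma 2 (simulation up to conjunction).** *Suppose that every pair $(s,u)\in R$ matches in $\overline R$, and that each such $u$ is either a menu or $K(v)$ for a frame $K$ and a state $v$. Then $\overline R\subseteq{\le}$. Hence $\overline R[t]=[\![t]\!]$ for all $t$.*

*Proof.* First, every pair of $\overline R$ matches in $\overline R$. This holds for the pairs of $R$ and of $\le$. If it holds for $(s,u)$ and $(s,v)$, then it holds for $(s,u\wedge v)$, by the transition rule for $\wedge$ and (4).

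It remains to prove that the range of $\overline R$ consists of states, for then $\overline R$ is a simulation. Let $H$ consist of that range, which includes $S$, together with all submenus of menus in it. By Lemma 1 it suffices to check that $H$ is a witness.

Every member of $H$ is a state, a menu whose submenus are in $H$, a term $K(v)$ with $v\in S$, or a conjunction $u\wedge v$ with $s\,\overline R\,u$ and $s\,\overline R\,v$ for some $s$. In the last case $I(u)=I(s)=I(v)$. So (H1)–(H3) hold in all four cases.

For (H4), let $s\,\overline R\,u$ and $a\in I(u)=I(s)$. By Lemma 1, $s$ has an $a$-step. Matching this step gives a member of $D_a(u)\cap H$. A submenu $m'$ of a menu $m$ inherits (H4), because distinctness of the actions gives $D_a(m')=D_a(m)$ for $a\in I(m')$. ∎

Some restriction on $u$ is necessary: the pair $(a.0,\ a.0+a.\bot)$ matches in $\le$, but its right side is inconsistent.

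Lemma 2 gives lower bounds on the sets $[\![t]\!]$. The next lemma gives the upper bounds we need.

**Lemma 3.** *$[\![p\wedge q]\!]\subseteq[\![p]\!]\cap[\![q]\!]$, and $[\![K(r)]\!]\subseteq[\![r]\!]$ for every frame $K$.*

*Proof.* Write $u\succ v$ if $u$ has the form $v\wedge w$, $w\wedge v$ or $K(v)$, and let $\succ^+$ be the transitive closure. Let $u$ be a state with $u\succ v$. By (F2), (F3) and the transition rules, $v$ is a state and $I(u)=I(v)$.

Suppose $u\overset a\Rightarrow u'$. By the transition rules and (T3), $u'$ has the form $v'\wedge w'$, $w'\wedge v'$ or $K(v'\wedge w')$, with $v'\in D_a(v)$. Thus $u'\succ^+v'$. So $v'$ is a state, and $v\overset a\Rightarrow v'$ by Lemma 1.

Applying this along a chain shows that $\succ^+$, restricted to states, is a simulation. The inclusions follow from (T3) and the transitivity of $\le$. ∎

## 4. The operators as operations on sets

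We first recall the usual fixed-point description of *unless*.

**Lemma 4.** *Let $\Phi(X)=Q\cup(P\cap NX)$ and $U=W(P,Q)$. Then $U=\bigcap_k\Phi^k(S)=\Phi(U)$, and $X\subseteq\Phi(X)$ implies $X\subseteq U$.*

*Proof.* By induction on $k$, the set $\Phi^k(S)$ consists of the states whose runs with fewer than $k$ steps satisfy the condition defining $W(P,Q)$. Indeed, a state in $Q$ always qualifies. A state outside $Q$ qualifies for $k+1$ exactly when it lies in $P$ and all its successors qualify for $k$.

Hence the sets $\Phi^k(S)$ decrease and have intersection $U$. Since $\Phi$ preserves intersections of nonempty families, $\Phi(U)=U$. If $X\subseteq\Phi(X)$, then monotonicity gives $X\subseteq\Phi^k(S)$ for all $k$. ∎

**Proposition 5.** *Let $P=[\![p]\!]$ and $Q=[\![q]\!]$, and let $\Phi$ and $U$ be as in Lemma 4.*

**(a)** $[\![\bot]\!]=\emptyset$, $\ [\![\tau.p]\!]=P$, $\ [\![p\vee q]\!]=P\cup Q$, *and* $[\![p\wedge q]\!]=P\cap Q$.

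**(b)** *If $m$ is a menu with prefixes $a.t_a$ for $a\in A$, then*
$$[\![m]\!]=\{s\in S:I(s)=A,\text{ and }s\in N_a[\![t_a]\!]\text{ for all }a\in A\}.$$

**(c)** *For every $r$,*
$$[\![p\varpi q]\!]=U,\qquad[\![r\odot(p\varpi q)]\!]=[\![r]\!]\cap NU,$$
$$[\![\sharp p]\!]=W(P,\emptyset),\qquad[\![r\triangle p]\!]=[\![r]\!]\cap NW(P,\emptyset).$$

**(d)** *For finite $Act$, we have* $[\![true]\!]=S$, $\ [\![\lceil a\rceil t]\!]=N_a[\![t]\!]$, *and* $[\![\eta_{p,q}(t)]\!]=\Phi([\![t]\!])$.

**(e)** *In $\mathrm{CLLT}_\eta$, we have* $[\![c_{p,q}]\!]=U$.

*Proof.* **(a)** The first three equations follow from (F1) and (3). Lemma 2 with $R=\emptyset$, together with (4), gives $P\cap Q\subseteq[\![p\wedge q]\!]$. Lemma 3 gives the converse.

**(b)** The right side is the set of states $s$ for which $(s,m)$ matches in $\le$. This condition is necessary for $s\le m$. It is sufficient by Lemma 2 with $R=\{(s,m)\}$.

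**(c)** We treat both frames at once. Either let $K(\cdot)=(\cdot)\odot(p\varpi q)$, or let $K(\cdot)=(\cdot)\triangle p$ and take $q=\bot$, so that $Q=\emptyset$. We claim that

$$[\![K(r)]\!]=[\![r]\!]\cap NU\qquad\text{for all }r.\tag{5}$$

For $\supseteq$, let $R=\{(s,K(v)):s\le v,\ s\in NU\}$. By (T3), $R[K(r)]=[\![r]\!]\cap NU$ for all $r$. By Lemma 2 it therefore suffices to match each pair $(s,K(v))\in R$ in $\overline R$.

We have $I(s)=I(v)=I(K(v))$. Given $s\overset a\Rightarrow s'$, choose $v\xrightarrow{a}r'$ with $s'\in[\![r']\!]$. Since $s'\in U=Q\cup(P\cap NU)$, there are two cases.

- If $s'\in Q$, then $K$ is the $\odot$-frame. Use $K(v)\xrightarrow{a}r'\wedge q$. By (a), $s'\in[\![r'\wedge q]\!]$.
- If $s'\in P\cap NU$, use $K(v)\xrightarrow{a}K(r'\wedge p)$. By (a), $s'\in R[K(r'\wedge p)]$.

For $\subseteq$, put $Y=\bigcup_r[\![K(r)]\!]$ and $X=Q\cup(P\cap Y)$. A state in $Y$ is simulated by some $K(v)$. Each of its successors therefore lies in a set $[\![r'\wedge q]\!]$ or $[\![K(r'\wedge p)]\!]$. By Lemma 3, these sets are contained in $Q$ and in $P\cap Y$ respectively. Thus $Y\subseteq NX$, and so $X\subseteq\Phi(X)$. Lemma 4 gives $X\subseteq U$, whence $Y\subseteq NU$. Lemma 3 also gives $[\![K(r)]\!]\subseteq[\![r]\!]$. This proves (5).

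By (3) and (5), $[\![p\varpi q]\!]=Q\cup(P\cap NU)=U$.

The terms $\sharp p$ and $p\triangle p$ have the same transitions and the same active operand, so one is consistent exactly when the other is. Hence they refine each other, and

$$[\![\sharp p]\!]=[\![p\triangle p]\!]=P\cap NW(P,\emptyset)=W(P,\emptyset).$$

**(d)** Let $R=\{(s,E_{I(s)}):s\in S\}$. Then $R[true]=S$, so every pair of $R$ matches in $R$. Lemma 2 gives $[\![true]\!]=S$. Now (b) yields

$$[\![E_A]\!]=\{s:I(s)=A\},\qquad[\![M_{A,a}(t)]\!]=\{s\in N_a[\![t]\!]:I(s)=A\}.\tag{6}$$

Taking the union over $A$ gives the equation for $\lceil a\rceil t$. The equation for $\eta_{p,q}(t)$ follows by (a).

**(e)** Write $c=c_{p,q}$. By (3) and (d), $[\![c]\!]=[\![\eta_{p,q}(c)]\!]=\Phi([\![c]\!])$, so $[\![c]\!]\subseteq U$. Conversely, let

$$R=\{(s,M_{I(s),a}(c)):s\in NU,\ a\in Act\}.$$

Then $NU\subseteq R[\lceil a\rceil c]$ for every $a$. By (3) and (4),

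$$U=Q\cup(P\cap NU)\subseteq\overline R[c].$$

Consider a pair $(s,m)\in R$. We have $I(s)=I(m)$, every successor of $s$ lies in $U$, and every derivative of $m$ is $c$ or $true$. Both $\overline R[c]$ and $\overline R[true]=S$ contain $U$, so the pair matches in $\overline R$. Lemma 2 gives $U\subseteq\overline R[c]=[\![c]\!]$. ∎

## 5. Proof of the theorem

**(A)** By (2) and Proposition 5(c),

$$r\sqsubseteq p\varpi q\iff{\downarrow}r\subseteq W([\![p]\!],[\![q]\!]),\qquad r\sqsubseteq\sharp p\iff{\downarrow}r\subseteq W([\![p]\!],\emptyset).$$

These are the two stated characterisations. Since $[\![\bot]\!]=\emptyset$, they give $\sharp p\simeq p\varpi\bot$.

For every operator other than $+$ and $\parallel_A$, Proposition 5 expresses $[\![\cdot]\!]$ of a compound term as a monotone function of $[\![\cdot]\!]$ of its arguments. By (2), these operators preserve $\sqsubseteq$.

Now let $\circ$ be $+$ or $\parallel_A$. Only (F2) can make $s\circ t$ inconsistent, so Lemma 1 and (T3) give

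$${\downarrow}(p\circ q)=\{s\circ t:s\in{\downarrow}p,\ t\in{\downarrow}q\}.$$

For states $s$ and $t$, it follows that the steps of $s+t$ are those of $s$ and those of $t$. The steps of $s\parallel_At$ are the steps of its operands, synchronised on $A$ and interleaved otherwise. In both cases $I(s\circ t)$ depends only on $I(s)$ and $I(t)$. Therefore

$${\le}\ \cup\ \{(s\circ t,\ u\circ v):s\le u,\ t\le v\}$$

is a simulation, and $\circ$ preserves $\sqsubseteq$.

**(B)** By (2) and Proposition 5, the map $[\![\cdot]\!]$ turns $\sqsubseteq$ into $\subseteq$, $\eta_{p,q}$ into $\Phi$, and $true$ into $S$. It sends both $p\varpi q$ and $c_{p,q}$ to $U$. All the assertions now follow from Lemma 4.

**(C)** Structural induction gives

$$[\![\widehat\varphi]\!]=\Vert\varphi\Vert,\qquad\Vert p^*\Vert=[\![p]\!]\quad(p\in T^-).$$

For $en(a)$ and $dis(a)$, use (6) and take unions. For the three menu clauses defining $p^*$, use Proposition 5(b), $[\![true]\!]=S$ and $\Vert\rho_A\Vert=\{s:I(s)=A\}$. Every other case is an equation of Proposition 5.

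By (2), both $r\models\varphi$ and $r\sqsubseteq\widehat\varphi$ now say that ${\downarrow}r\subseteq\Vert\varphi\Vert$. Likewise, both $r\sqsubseteq p$ and $r\models p^*$ say that ${\downarrow}r\subseteq[\![p]\!]$. Finally,

$$p^*\models\varphi\iff\Vert p^*\Vert\subseteq\Vert\varphi\Vert\iff[\![p]\!]\subseteq[\![\widehat\varphi]\!]\iff p\sqsubseteq\widehat\varphi\iff p\models\varphi.\qquad∎$$

## References

1. Z. Zhu, Y. Zhang and J. Zhang. *Merging process algebra and action-based computation tree logic.* arXiv:1212.6813.
2. G. Lüttgen and W. Vogler. *Ready simulation for concurrency: it's logical!* Information and Computation 208(7) (2010), 845–867.
3. G. Lüttgen and W. Vogler. *Safe reasoning with Logic LTS.* Theoretical Computer Science 412(28) (2011), 3337–3357.
4. Y. Zhang, Z. Zhu, J. Zhang and Y. Zhou. *A process calculus with logical operators.* arXiv:1212.2257.
5. Y. Zhang, Z. Zhu and J. Zhang. *On recursive operations over Logic LTS.* arXiv:1301.3350.
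6. Y. Zhang, Z. Zhu and J. Zhang. *Greatest solutions of equations in $\mathrm{CLL}_R$ and its application.* arXiv:1411.0756.
7. Y. Zhang, Z. Zhu and J. Zhang. *On the greatest solution of equations in $\mathrm{CLL}_R$.* arXiv:1502.03629.
8. D. Pous and D. Sangiorgi. *Enhancements of the bisimulation proof method.* In D. Sangiorgi and J. Rutten (eds.), Advanced Topics in Bisimulation and Coinduction, Cambridge University Press, 2011, Chapter 6.
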